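\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\VA}{\mathrm{VA}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\vD}{\mathrm{vD}}
\newcommand{\Sf}{\mathcal{S}^{f}}
\newcommand{\Prod}{\mathrm{Prod}_R}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that locally reducible\\ virtual Deligne complexes are CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gavazzi and Martin proved that the virtual Deligne complex of a locally
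reducible Coxeter graph is CAT(0) for the Moussong metric. Most of their proof is
devoted to showing that a relation in a dihedral virtual Artin group with label $m$ has
at least $2m$ syllables. We give a short and elementary proof of this bound, uniform in
$m$: a relation traces a closed walk among the chambers of the dihedral group, and this
walk has to meet each of the $m$ walls twice. The resulting proof of the CAT(0) property
uses nothing about virtual Artin groups beyond their presentation.
\end{abstract}

\section{Introduction}

Virtual Artin groups were defined by Bellingeri, Paris and Thiel \cite{BPT23}, with
virtual braid groups as the motivating examples. Throughout, a \emph{Coxeter graph}
$\Gamma$ is a finite simplicial graph with vertex set $S$ in which each edge $\{s,t\}$
carries an integer $m_{s,t}\geq 2$. Its Coxeter group is denoted by $\W[\Gamma]$. We write
$\Prod(a,b;k)$ for the alternating word $\cdots ab$ with $k$ letters.

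\begin{defn}[\cite{BPT23}]
The \emph{virtual Artin group} $\VA[\Gamma]$ has generators $\sigma_s,\tau_s$ for
$s\in S$. Its relations are $\tau_s^2=1$ for $s\in S$ and, for each ordered pair $(s,t)$
spanning an edge with label $m$,
\begin{itemize}
\item[(V1)] $\Prod(\sigma_s,\sigma_t;m)=\Prod(\sigma_t,\sigma_s;m)$;
\item[(V2)] $\Prod(\tau_s,\tau_t;m)=\Prod(\tau_t,\tau_s;m)$;
\item[(V3)] $\Prod(\tau_s,\tau_t;m-1)\,\sigma_s=\sigma_r\,\Prod(\tau_s,\tau_t;m-1)$,
with $r=s$ for even $m$ and $r=t$ for odd $m$.
\end{itemize}
\end{defn}

\noindent For $X\subseteq S$, let $\W_X$ and $\VA_X$ be the Coxeter group and the virtual
Artin group of the full subgraph on $X$. In particular
$\VA_s:=\VA_{\{s\}}=\langle\sigma_s,\tau_s\mid\tau_s^2\rangle$. Let $\Sf$ be the poset of
those $X$ for which $\W_X$ is finite. The graph $\Gamma$ is \emph{locally reducible} if
every $X\in\Sf$ has a partition into sets of size one or two such that $m_{s,t}=2$
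whenever $s$ and $t$ lie in different parts.

\medskip\noindent
For Artin groups, the Moussong metric on the Deligne complex was shown to be CAT(0) by
Charney and Davis in dimension two \cite{CD95}, and by Charney for all locally reducible
graphs \cite{Cha00}. Gavazzi and Martin \cite{GM26} used the groups $\VA_X$, $X\in\Sf$, to
build a \emph{virtual Deligne complex} $\vD_\Gamma$. (The same complex, with a cubical
metric, was studied independently by G\'alvez Mateos and Paris \cite{GP26}.) The purpose
of this article is to give a simpler proof of the main theorem of \cite{GM26}.

\begin{theoremalph}[Gavazzi--Martin]\label{thmA}
If $\Gamma$ is locally reducible, then the Moussong metric on $\vD_\Gamma$ is complete and
CAT(0).
\end{theoremalph}

\noindent This theorem underlies their results on finite subgroups and on classifying
spaces for proper actions. Its difficulty is concentrated in the case where $\Gamma$ is a
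single edge $\{s,t\}$ with label $m\geq2$. We then write $\VA_m$ and $\W_m$ for the two
groups. What is needed is the following virtual version of a lemma of Appel and Schupp
\cite[Lemma~6]{AS83}, also due to Gavazzi and Martin.

\begin{theoremalph}[Virtual Appel--Schupp Theorem]\label{thmB}
Let $\ell\geq1$ and let $g_1,\dots,g_\ell$ be non-trivial elements taken alternately from
the groups $\VA_s$ and $\VA_t$, starting with either one. If $g_1\cdots g_\ell$ maps to
the identity of $\VA_m$, then $\ell\geq 2m$.
\end{theoremalph}

\noindent The proof in \cite[Sections~5--7]{GM26} works in the kernel of the map
$\VA_m\to\W_m$ that kills $\sigma_s$ and $\sigma_t$. This kernel is an Artin group. It is
written as a polygon of groups, whose development is shown to be CAT(0) by means of the
classical Appel--Schupp lemma. Disc diagrams and the Gauss--Bonnet formula then deal with
reduced words, and a separate analysis deals with words that cancel completely.

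\medskip\noindent
We use instead the other projection $\VA_m\to\W_m$, which sends both $\sigma_r$ and
$\tau_r$ to $r$. Its kernel, the \emph{pure} virtual Artin group, has two generators for
each wall of $\W_m$, and every defining relation involves \emph{every} wall, once on each
side. It follows easily that the group retracts onto the free group attached to any one
wall, and that the generators attached to the remaining walls are free. The first fact
prevents a relation from meeting a wall exactly once, and the second prevents it from
missing a wall. This proves Theorem~\ref{thmB}, with none of the tools listed above.

\medskip\noindent
Several ingredients come from earlier work. The presentation of the pure group is that of
\cite[Theorem~2.6]{BPT23}; we check directly the little that we need of it. For $m=3$,
Proposition~\ref{prop:walls} is a known property of the pure virtual braid group on three
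strands, see \cite{Bar04} and \cite[Section~2]{BMVW}. Treating a generator as a stable
letter is familiar from the proof of Magnus's Freiheitssatz. Rewriting a relation in a
semidirect product with $\W_m$ is also the first step in \cite{GM26}. For Artin groups,
projections to the Coxeter complex were used by Huang \cite{Hua24} to study short cycles,
and McCammond \cite{McC09} has a different short proof of the classical Appel--Schupp
lemma. Finally, the passage from Theorem~\ref{thmB} to Theorem~\ref{thmA} is the argument
of \cite{CD95,Cha00}, as it is in \cite{GM26}.

\medskip\noindent
\textbf{Strategy and structure of the article.} Section~\ref{sec:prelim} recalls the
Moussong metric and the two standard theorems that we quote.
Section~\ref{sec:vD} deduces Theorem~\ref{thmA} from Theorem~\ref{thmB}. The new material
is in Sections~\ref{sec:dihedral} and~\ref{sec:proof}, which prove Theorem~\ref{thmB} and
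can be read on their own.

\section{Preliminaries on complexes of groups}\label{sec:prelim}

Polyhedral complexes are given their length metrics, and products their $\ell^2$ metrics.
Recall that a product is CAT(0) exactly when its factors are. Recall also that a Euclidean
cone is CAT(0) exactly when its base is CAT(1) \cite[II.3.14]{BH99}, and that a metric
graph is CAT(1) exactly when it has no embedded cycle shorter than $2\pi$.

\subsection{The Moussong metric}

Let $K$ be the geometric realisation of $\Sf$. It is a cone with apex $\varnothing$, hence
simply connected. A point $x$ in the interior of the simplex
$Y_0\subsetneq\dots\subsetneq Y_k$ is said to have \emph{type} $Y(x):=Y_0$.

\medskip\noindent
For $Z\in\Sf$, let $V_Z$ be the Euclidean space of the canonical representation of $\W_Z$.
Let $(\alpha_s)_{s\in Z}$ be its basis of unit simple roots, let $(\omega_s)_{s\in Z}$ be
the dual basis, and put $x_0=\sum_{s\in Z}\omega_s$. The fundamental chamber
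\[
T_Z=\{x\in V_Z \mid \langle x,\alpha_s\rangle\geq 0\text{ for all }s\in Z\}
\]
meets the convex hull of the orbit $\W_Z\,x_0$ in the combinatorial cube
\[
B_Z=\{x\in T_Z\mid \langle x-x_0,\omega_s\rangle\leq 0\text{ for all }s\in Z\}.
\]
This cube has one vertex $x_Y$ for each $Y\subseteq Z$, given by
$\langle x_Y,\alpha_s\rangle=0$ for $s\in Y$ and $\langle x_Y-x_0,\omega_s\rangle=0$ for
$s\in Z\setminus Y$. The \emph{Moussong metric} on $K$ identifies the subcomplex spanned
by the subsets of $Z$ with $B_Z$, by $Y\mapsto x_Y$ (see \cite[Section~4.4]{CD95}). For
$Z'\subseteq Z$, the cube $B_{Z'}$ is identified by a translation with a face of $B_Z$.
The type of $x\in B_Z$ is $Y(x)=\{s\in Z\mid\langle x,\alpha_s\rangle=0\}$, and we define
the type of a point of $T_Z$ by the same formula.

\subsection{Simple complexes of groups}

A \emph{simple complex of groups} over $\Sf$ is a family of groups $(G_X)_{X\in\Sf}$ with
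compatible injections $G_Y\to G_X$ for $Y\subseteq X$. Suppose that $L$ is a space whose
points have types, and that $G$ is a group containing $G_{Y(x)}$ for all $x\in L$. We put
\[
\mathcal U(G,L)=(G\times L)/\!\sim,\qquad\text{where }(g,x)\sim(h,x)\text{ if }
g^{-1}h\in G_{Y(x)}.
\]
If the groups $G_X$ embed in their direct limit $G$, then $\mathcal U(G,K)$ is called the
\emph{universal cover} of the complex of groups. It realises the poset of cosets $gG_X$,
and it inherits the Moussong metric from $K$.

\medskip\noindent
Let $K_X$ be the tangent cone of $K$ at the vertex $X$, that is, the Euclidean cone over
the link. Points of $K$ near this vertex have types contained in $X$, and we extend these
types to $K_X$ along rays. We can therefore form
\[
\cE_X=\mathcal U(G_X,K_X)\qquad\text{and}\qquad \cC_X=\mathcal U(G_X,T_X).
\]
The space $\cE_X$ is the tangent cone of the local development at $X$, and also of the
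universal cover when this exists. The link condition for complexes of groups takes the
following form.

\begin{thm}[{\cite[II.12.28; see also III.$\mathcal C$.4.17--4.18]{BH99}}]\label{thm:BH}
If $\cE_X$ is CAT(0) for every $X\in\Sf$, then the groups $G_X$ embed in their direct
limit, and the universal cover is a complete CAT(0) space.
\end{thm}

\noindent When $G_X=\W_X$ for all $X$, the universal cover is the Davis complex of
$\W[\Gamma]$.

\begin{thm}[{Moussong \cite{Mou88}; see \cite[Theorem~12.3.3]{Dav08}}]\label{thm:Moussong}
The Davis complex with the Moussong metric is CAT(0). In particular, so are its tangent
cones.
\end{thm}

\noindent The next lemma is the link decomposition of Charney and Davis, phrased in terms
of cones.

\begin{lem}\label{lem:split}
For any simple complex of groups over $\Sf$ and any $X\in\Sf$, if $\cC_X$ is CAT(0) then
so is $\cE_X$.
\end{lem}

\begin{proof}
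For $Z\supseteq X$ in $\Sf$, the tangent cone of $B_Z$ at $x_X$ is defined by the
inequalities
\[
\langle v,\alpha_s\rangle\geq0\quad(s\in X),\qquad
\langle v,\omega_s\rangle\leq0\quad(s\in Z\setminus X).
\]
The vectors $\alpha_s$ in the first family span $V_X$, and the vectors $\omega_s$ in the
second span its orthogonal complement. So this cone is the product of $T_X$ with a cone in
$V_X^\perp$, and the type of a point is that of its $T_X$-coordinate. These splittings are
compatible as $Z$ varies. Hence $K_X=T_X\times N_X$ for a polyhedral cone $N_X$, and
\[
\cE_X=\cC_X\times N_X .
\]
The factor $N_X$ does not depend on the groups. Taking these to be the Coxeter groups, we
see from Theorem~\ref{thm:Moussong} that $N_X$ is CAT(0). The lemma follows.
\end{proof}

\section{The virtual Deligne complex}\label{sec:vD}

\begin{defn}[\cite{GM26}]
The \emph{virtual Deligne complex} $\vD_\Gamma$ is the universal cover of the simple
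complex of groups $(\VA_X)_{X\in\Sf}$, whose maps send each generator to the generator of
the same name.
\end{defn}

\noindent The direct limit of these groups is $\VA[\Gamma]$, because each defining
relation involves only a vertex or an edge of $\Gamma$. The injectivity statements
implicit in the definition hold for all $\Gamma$ by \cite[Theorem~1.1]{GGP26}. We do not
need to quote this, since for locally reducible graphs they come out of the proof.

\begin{proof}[Proof of Theorem~\ref{thmA}, assuming Theorem~\ref{thmB}]
Let $X\in\Sf$, and let $X=X_1\sqcup\dots\sqcup X_k$ be a partition as in the definition of
local reducibility. When $m_{s,t}=2$, relations (V1)--(V3) say that $\sigma_s,\tau_s$
commute with $\sigma_t,\tau_t$. Thus
\[
\VA_Y=\VA_{Y\cap X_1}\times\dots\times\VA_{Y\cap X_k}\qquad\text{for all }Y\subseteq X.
\]
By the case $\ell=1$ of Theorem~\ref{thmB}, each map $\VA_{Y\cap X_i}\to\VA_{X_i}$ is
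injective. Hence so is $\VA_Y\to\VA_X$, and we do have a simple complex of groups. Since
$T_X$ is the orthogonal product of the $T_{X_i}$, we also get
\[
\cC_X=\cC_{X_1}\times\dots\times\cC_{X_k}.
\]
By Theorem~\ref{thm:BH} and Lemma~\ref{lem:split}, it remains to see that each factor is
CAT(0).

\medskip\noindent
If $|X_i|=1$, then $\cC_{X_i}$ is a union of rays glued at their origins, which is a tree.
If $X_i=\{s,t\}$ and $m=m_{s,t}$, then $T_{X_i}$ is a sector of angle $\pi/m$. So
$\cC_{X_i}$ is the cone over the bipartite graph having, for each $h\in\VA_m$, one edge of
length $\pi/m$ from $h\VA_s$ to $h\VA_t$. Let $h_0,h_1,\dots,h_\ell=h_0$ be the successive
edges of an embedded cycle. The elements $h_{j-1}^{-1}h_j$ are non-trivial, they lie
alternately in $\VA_s$ and $\VA_t$, and their product is $1$. Theorem~\ref{thmB} gives
$\ell\geq2m$, so the cycle has length at least $2\pi$, as required.
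\end{proof}

\section{Dihedral virtual Artin groups}\label{sec:dihedral}

From now on $\Gamma$ is a single edge $\{s,t\}$ with label $m\geq2$.

\subsection{The pure group}

The roots of $\W_m$ are the plane vectors
$\beta_j=(\cos\frac{j\pi}{m},\sin\frac{j\pi}{m})$ for $j\in\Z/2m$. We take
$\alpha_s=\beta_1$ and $\alpha_t=\beta_m$, so that
\begin{equation}\label{eq:action}
s(\beta_j)=\beta_{m+2-j},\qquad t(\beta_j)=\beta_{m-j},\qquad st(\beta_j)=\beta_{j+2}.
\end{equation}
Let $P$ be the group with one generator $z_j=z_{\beta_j}$ for each root, and with
relations
\begin{equation}\label{eq:rel}
z_{j+1}z_{j+2}\cdots z_{j+m}=z_{j+m}\cdots z_{j+2}z_{j+1}\qquad(j\in\Z/2m).
\end{equation}
Every rotation or reflection of the index set preserves this set of relations. We can
therefore form the semidirect product $P\rtimes\W_m$, in which
$wz_\beta w^{-1}=z_{w(\beta)}$.

\begin{lem}\label{lem:phi}
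There is a homomorphism $\varphi\colon\VA_m\to P\rtimes\W_m$ such that
$\varphi(\tau_r)=r$ and $\varphi(\sigma_r)=z_{\alpha_r}r$ for $r\in\{s,t\}$.
\end{lem}

\begin{proof}
Only (V1) and (V3) need checking. By \eqref{eq:action}, the two sides of (V1) are sent to
\begin{align*}
(z_{\alpha_s}z_{s(\alpha_t)}z_{st(\alpha_s)}\cdots)(sts\cdots)&=z_1z_2\cdots z_m\,w_0,\\
(z_{\alpha_t}z_{t(\alpha_s)}z_{ts(\alpha_t)}\cdots)(tst\cdots)&=z_m\cdots z_2z_1\,w_0,
\end{align*}
where $w_0$ is the longest element of $\W_m$. These agree by \eqref{eq:rel}.

For (V3), the element $u=\Prod(s,t;m-1)$ is $(st)^{(m-1)/2}$ for odd $m$ and
$t(st)^{(m-2)/2}$ for even $m$. By \eqref{eq:action} we have $u(\alpha_s)=\alpha_r$, with
$r$ as in (V3). Hence $us=ru$ and $u\,(z_{\alpha_s}s)=(z_{\alpha_r}r)\,u$. The relation
with $s$ and $t$ exchanged is symmetric.
\end{proof}

\noindent In fact $\varphi$ is an isomorphism \cite[Theorem~2.6]{BPT23}, but this plays no
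role below.

\subsection{The subgroups attached to walls}

The \emph{walls} of $\W_m$ are the $m$ lines $\beta^\perp$, where $\beta$ is a root. For a
wall $H=\beta^\perp$, put $F_H=\langle z_\beta,z_{-\beta}\rangle\leq P$. Note that
$wF_Hw^{-1}=F_{w(H)}$ for $w\in\W_m$.

\begin{prop}\label{prop:walls}
Let $H=\beta^\perp$ be a wall.
\begin{enumerate}
\item The group $F_H$ is free on $z_\beta,z_{-\beta}$, and there is a retraction
$P\to F_H$ that kills $F_{H'}$ for every wall $H'\neq H$.
\item The subgroups $F_{H'}$ with $H'\neq H$ generate their free product in $P$.
\end{enumerate}
\end{prop}

\begin{proof}
After rotating the indices, we may assume that the generators attached to $H$ are $z_0$
and $z_m$. Put $n=m-1$. Let $F$ be the abstract free group on
$z_{\pm1},\dots,z_{\pm n}$, and $F'$ the abstract free group on $z_0,z_m$. We will find an
action of $F'$ on $F$ for which the relations \eqref{eq:rel} hold in $F\rtimes F'$. This
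gives a homomorphism $P\to F\rtimes F'$ with $z_j\mapsto z_j$ for all $j$. Then (2) holds
because $F$ embeds in $F\rtimes F'$, and (1) follows by projecting to $F'$.

\medskip\noindent
For $0\leq k\leq n$, let $a_k=z_1\cdots z_k$ and $b_k=z_{-1}\cdots z_{-k}$, and let
$\bar a_k,\bar b_k$ be the same words read backwards. These words are empty when $k=0$.
Each relation \eqref{eq:rel} contains exactly one of $z_0$ and $z_m$. Those containing
$z_0$ are $\bar b_{n-k}\,z_0\,a_k=\bar a_k\,z_0\,b_{n-k}$, that is,
\begin{equation}\label{eq:conj}
z_0\,\bigl(a_kb_{n-k}^{-1}\bigr)\,z_0^{-1}=\bar b_{n-k}^{-1}\,\bar a_k
\qquad(0\leq k\leq n).
\end{equation}
The elements $a_1,\dots,a_n,b_1,\dots,b_n$ form a basis of $F$, and so do their reversals.
Invert the $n$th $b$-word in each basis, and multiply the first $n-1$ of the $a$-words by
inverses of the other $b$-words. This gives the two bases
\[
\bigl(a_kb_{n-k}^{-1}\bigr)_{0\leq k\leq n},\ b_1,\dots,b_{n-1}
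\qquad\text{and}\qquad
\bigl(\bar b_{n-k}^{-1}\bar a_k\bigr)_{0\leq k\leq n},\ \bar b_1,\dots,\bar b_{n-1}.
\]
Let $z_0$ act by the automorphism $\theta$ of $F$ taking the first basis to the second.
Then \eqref{eq:conj} holds. The shift $z_j\mapsto z_{j+m}$ induces an automorphism $\iota$
of $F$, and it turns the relations containing $z_0$ into those containing $z_m$. So the
latter hold too, if we let $z_m$ act by $\iota\theta\iota^{-1}$.
\end{proof}

\section{Proof of the virtual Appel--Schupp Theorem}\label{sec:proof}

The walls cut the plane into $2m$ sectors, the \emph{chambers}. Let $C$ be the fundamental
chamber. Its two sides are rays $R_s$ and $R_t$, fixed by $s$ and $t$ respectively.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $r_i\in\{s,t\}$ be such that $g_i\in\VA_{r_i}$, so that $r_i\neq r_{i+1}$ for
$i<\ell$. Every element of $\VA_r$ is a reduced word in $\sigma_r\tau_r$ and
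$\tau_r\sigma_r$, possibly followed by $\tau_r$. The map $\varphi$ sends these two
products to $z_{\alpha_r}$ and $z_{-\alpha_r}$. By Proposition~\ref{prop:walls}(1), we can
thus write
\[
\varphi(g_i)=p_iw_i,\qquad p_i\in F_{\alpha_{r_i}^\perp},\quad w_i\in\{1,r_i\},
\]
where $p_i$ and $w_i$ are not both trivial. Put $u_0=1$, and for $1\leq i\leq\ell$ put
$u_i=w_1\cdots w_i$ and $q_i=u_{i-1}p_iu_{i-1}^{-1}$. The equation
$\varphi(g_1\cdots g_\ell)=1$ becomes
\begin{equation}\label{eq:system}
q_1\cdots q_\ell=1\ \text{ in }P,\qquad u_\ell=1\ \text{ in }\W_m.
\end{equation}
The chambers $C_i=u_i(C)$ therefore form a closed walk $C_0,C_1,\dots,C_\ell=C_0$. To its
$i$th step we attach the ray $R_i=u_{i-1}(R_{r_i})=u_i(R_{r_i})$ and the wall $H_i$
containing $R_i$. Then $q_i\in F_{H_i}$, and we have:
\begin{itemize}
\item[(a)] either step $i$ \emph{crosses} $R_i$ (when $w_i\neq1$), or $C_i=C_{i-1}$ and
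$q_i\neq1$ (when $w_i=1$);
\item[(b)] for $1\leq i<\ell$, the rays $R_i$ and $R_{i+1}$ are the two distinct sides of
$C_i$.
\end{itemize}
We show that each of the $m$ walls appears at least twice in the list
$H_1,\dots,H_\ell$. This gives $\ell\geq2m$.

\medskip\noindent
\textbf{Claim 1.} No wall appears exactly once.

\medskip\noindent
Suppose that $H=H_i$ for a single index $i$. Applying the retraction onto $F_H$ to
\eqref{eq:system} gives $q_i=1$. By (a), step $i$ crosses $H$. No other step does, so
$C_0$ and $C_\ell$ lie on opposite sides of $H$, a contradiction.

\medskip\noindent
\textbf{Claim 2.} Every wall appears.

\medskip\noindent
Suppose that $H$ does not appear. Then the walk stays on one side of $H$, and all the
$R_i$ lie in the corresponding open half-plane. This half-plane is a row of $m$ chambers
separated by $m-1$ rays, one on each of the other walls. By (b), consecutive crossing
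steps move along the row in the same direction. Since the walk is closed, not all of its
steps can be crossings. Hence some $q_i$ is non-trivial, by (a).

Now let $i<j$ be such that $q_k=1$ whenever $i<k<j$. All steps strictly between $i$ and
$j$ are crossings by (a), so by (b) the rays $R_i,R_{i+1},\dots,R_j$ follow one another
along the row. In particular $H_i\neq H_j$. Deleting the trivial factors from
$q_1\cdots q_\ell$ thus leaves a non-empty reduced word in the free product of the groups
$F_{H'}$, $H'\neq H$. By Proposition~\ref{prop:walls}(2) this word is non-trivial in $P$,
which contradicts \eqref{eq:system}.
\end{proof}

\noindent This also completes the proof of Theorem~\ref{thmA}.

\begin{rmk}
Taking the $g_i$ to be powers of $\sigma_s$ and $\sigma_t$ recovers the classical
Appel--Schupp lemma for dihedral Artin groups.
\end{rmk}

\end{document}
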